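\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Steady hydrostatic Euler flows]{Sharp rigidity, existence and uniqueness for the steady hydrostatic Euler equations in a nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hydrostatic Euler equations model ideal flows in thin channels. We determine exactly which $C^1$ velocity profiles, when prescribed on one cross-section of a strip, force a steady classical solution to be a shear flow. Stagnation points and changes of sign are allowed. We then prove that every positive $C^{1,1}$ incoming profile can be continued as a classical solution through every nozzle. This removes the sign condition on the incoming vorticity in the theorem of Leung, Wong and Xie. An explicit critical width decides whether the flow has to reverse, and we give a necessary and sufficient condition for uniqueness among all classical solutions. The existence result also covers profiles of Couette and Poiseuille type. The proofs rest on a conserved Poisson integral of the horizontal velocity, which obstructs non-shear flows in the rigid cases and gives the vorticity of the recirculating regions in the others.
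\end{abstract}

\maketitle

\section{Introduction and main results}

Two questions recur in the theory of steady inviscid flows in channels. Must a flow in a straight channel be a shear flow? Can a given incoming shear flow be continued through a channel of variable width? For the Euler equations there is a large literature on both, which is discussed at the end of this section. For the hydrostatic approximation, Leung, Wong and Xie \cite{LWX} gave sufficient conditions. Our aim is to find conditions that are also necessary.

Let $s_0<s_1$ be functions in $C^1(\RR)$, and put
\[
\Omega=\{(x,y): x\in\RR,\ s_0(x)<y<s_1(x)\},\qquad s=s_1-s_0 .
\]
The steady hydrostatic Euler equations for the velocity $v=(u,w)$ and the pressure $p=p(x)$, with the slip condition, are
\begin{equation}\label{eq}
\left\{\begin{aligned}
&uu_x+wu_y+p'=0,\qquad u_x+w_y=0 &&\text{in }\Omega,\\
&w=s_i'u &&\text{on } y=s_i(x),\quad i=0,1 .
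\end{aligned}\right.
\end{equation}
A \emph{solution} always means a classical one: $u\in C^1(\overline\Omega)$, $w,w_y\in C(\overline\Omega)$ and $p\in C^1(\RR)$. This is the regularity of the solutions constructed in \cite{LWX}. No global bounds are assumed, and $p$ is defined up to a constant. We study
\begin{enumerate}[(i)]
\item the rigidity of shear flows in the strip $\Omega_0=\RR\times(0,1)$;
\item existence and uniqueness in a nozzle, for a given upstream profile.
\end{enumerate}

By \cite[Theorem 1.1]{LWX}, a $C^2$ solution in $\Omega_0$ with $\inf|v|>0$ is a shear flow. We shall only prescribe information on one cross-section. Call a profile $U\in C^1([0,1])$ \emph{rigid} if $(U(y),0)$ is the only solution in $\Omega_0$ such that $u(x_0,\cdot)=U$ for some $x_0$. Let
\[
D=\{y\in[0,1]:U(y)=U'(y)=0\}
\]
be the set of \emph{degenerate} zeros. The other zeros are \emph{simple}. For $i=0,1$ let
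\begin{equation}\label{mu}
\mu_i=1/|U'(i)|\ \text{ if $i$ is a simple zero of $U$},\qquad \mu_i=0\ \text{ otherwise}.
\end{equation}
We use the same notation for profiles on an interval $[0,\ell]$, with $\mu_1$ referring to the right endpoint.

\begin{theorem}[Liouville type theorem]\label{thm1}
A profile $U\in C^1([0,1])$ is rigid if and only if one of the following holds.
\begin{enumerate}
\item[(R1)] $U$ has no zero in $[0,1]$.
\item[(R2)] $D=\emptyset$ and $\mu_0\neq\mu_1$.
\item[(R3)] $U$ changes sign infinitely often, and $D$ is a null set or an interval.
\end{enumerate}
If $U$ is not rigid, there are non-shear solutions which equal $(U,0)$ for $x$ outside any given open interval, and for which $\|u-U\|_{C^1(\overline{\Omega_0})}$ is arbitrarily small.
\end{theorem}

\begin{corollary}\label{cor}
A solution in $\Omega_0$ is a shear flow under each of the following conditions:
\begin{enumerate}[(a)]
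\item $u\ge0$ in $\Omega_0$, and $u(x_0,\cdot)>0$ almost everywhere for one $x_0$;
\item $v\ne0$ in $\overline{\Omega_0}$, and $p'(x_0)=0$ for one $x_0$;
\item $\inf|v|>0$.
\end{enumerate}
\end{corollary}

Part (c) is \cite[Theorem 1.1]{LWX} without the $C^2$ hypothesis. Two remarks illustrate Theorem \ref{thm1}.

\begin{remark}
The profile $y$ is rigid and $y-\frac12$ is not. The profile $y(1-y)(1+cy)$, $|c|<1$, is rigid exactly when $c\neq0$. The exceptional role of the equality $\mu_0=\mu_1$ can be seen in the solutions
\[
u=\sin\pi y+a(x)\cos\pi y,\qquad w=-\pi^{-1}a'(x)\sin \pi y,\qquad p=-a(x)^2/2 .
\]
The bounded flow with stream function $(2+\tanh x)\sin\pi y$ has no stagnation point, so the condition on $p'$ in (b) is needed.
\end{remark}

\begin{remark}
The non-shear solutions of Theorem \ref{thm1} need not be $C^2$. We do not determine which further profiles become rigid in smoother classes.
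\end{remark}

For a nozzle we make the following assumption.

\begin{assumption}\label{ass}
The walls satisfy $(s_0,s_1)\to(0,1)$ as $x\to-\infty$. The profile $U\in C^{1,1}([0,1])$ is positive in $(0,1)$ and has no degenerate zero.
\end{assumption}

We look for solutions of \eqref{eq} with
\begin{equation}\label{up}
\lim_{x\to-\infty}u(x,y)=U(y)\qquad\text{for each }y\in(0,1).
\end{equation}
In \cite[Theorem 1.2]{LWX} the walls are bounded $C^2$ graphs with limits at both ends, and $U\in C^2$ satisfies
\begin{equation}\label{sign}
U>0\ \text{ on }[0,1],\qquad U'(0)\le0\le U'(1).
\end{equation}
The conclusion there is that a solution with $u>0$ exists and is unique among solutions with $u>0$. Define the \emph{critical width}
\begin{equation}\label{sstar}
s^*=\int_0^1\frac{U(z)\,dz}{\sqrt{U(z)^2-u_*^2}}\in[1,\infty],\qquad u_*=\min_{[0,1]}U .
\end{equation}

\begin{theorem}\label{thm2}
Under Assumption \ref{ass}, the problem \eqref{eq}, \eqref{up} has a solution. Moreover, the following statements hold.
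\begin{enumerate}[(i)]
\item If $s\le s^*$ on $\RR$, exactly one solution satisfies $u\ge0$. For this solution $u>0$ in $\Omega$, and also on the walls wherever $s<s^*$.
\item If $s>s^*$ somewhere, there are uncountably many solutions. For each solution, $u$ takes negative values on every cross-section with $s(x)>s^*$.
\item Let $U>0$ on $[0,1]$. The solution is unique, among all solutions of \eqref{eq}, \eqref{up}, if and only if one of the following holds:
\begin{enumerate}
\item[(U1)] $s<s^*$ on $\RR$;
\item[(U2)] $s\le s^*$ on $\RR$ and $U(0)\neq U(1)$;
\item[(U3)] $|U'(0)|\ne|U'(1)|$, and for some $a\in\RR$ one has $s<s^*$ on $(-\infty,a)$ and $s=s^*$ on $[a,\infty)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}\label{remsstar}
One has $s^*=\infty$ if and only if $U'$ vanishes at some minimum point $z_0$ of $U$. Indeed, in that case $u_*>0$ and $U^2-u_*^2\le C(z-z_0)^2$. Otherwise the minimum is attained only at the walls, with nonzero slope, and \eqref{sstar} converges. Condition \eqref{sign} therefore implies $s^*=\infty$. So even under \eqref{sign}, Theorem \ref{thm2} improves on \cite{LWX}, since no sign of $u$ is assumed for uniqueness. For $U=1+y$, which violates \eqref{sign}, one finds $s^*=\sqrt3$.
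\end{remark}

\begin{remark}\label{remfar}
Nothing is assumed downstream. The solutions obtained in Section \ref{secex} converge uniformly to a shear profile at any end where $s_0$ has a finite limit and $s$ has a finite positive limit. If also $s_0',s_1'\to0$ there, then $w\to0$ uniformly.
\end{remark}

\begin{remark}
If $U$ vanishes on a wall, then $s^*=1$. For such profiles we prove existence, (i) and (ii), but no analogue of (iii). Incoming profiles that change sign are not considered in Theorem \ref{thm2}.
\end{remark}

We now describe related work. For the Euler equations in a strip, Hamel and Nadirashvili \cite{HN} proved that flows with $\inf|v|>0$ are shear flows. Criteria that allow stagnation points were found in \cite{CFZ,DN,GWXY,GXX}. They involve the whole flow, through its directions or the topology of its streamlines. Non-shear flows of limited regularity near Couette flow were constructed in \cite{LZ}. Smooth non-shear flows with a positive shear profile at infinity were constructed in \cite{HXZ}; by (U1), these have no hydrostatic counterpart. Rotational Euler flows in nozzles were studied in \cite{CHWX,XX}, and with stagnation regions in \cite{LLSX}. For the steady hydrostatic equations we know of no improvement of the two theorems of \cite{LWX}.

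Several of our tools have earlier sources. The formula for the height of a streamline in Lemma \ref{layer} is classical in hydraulics and is the representation used in \cite{LWX}. An integral like \eqref{sstar} gives the limiting depth of unidirectional free-surface shear flows in \cite{KK}. Long-wave flows with recirculation appear in \cite{TB,VB}. The integral in Proposition \ref{cons} is a steady version of the generating function for the conservation laws of Benney's equations \cite{Be,Z}. Finding the trapped part of a steady state by Abel inversion, as Lemma \ref{poisson} does implicitly, is the idea of Bernstein, Greene and Kruskal \cite{BGK} in plasma physics.

The main ideas are as follows. In a strip, the Poisson integral
\[
\frac1\pi\int_0^1\frac{\tau\,dy}{u(x,y)^2+\tau^2}
\]
depends only on $p(x)-\tau^2/2$. Its limit as $\tau\to0$ counts the zeros of $u(x,\cdot)$ with weight $1/|u_y|$, and a zero on a wall gets half this weight. This explains (R1) and (R2). Conversely, when the pressure drops, the existing streamlines speed up and leave gaps. An eddy whose reciprocal vorticity is this Poisson integral fills the gaps exactly. Eddies of twice the size continue a nozzle flow in a $C^1$ way past the critical width. Uniqueness comes from the conservation of the flux carried by each value of the Bernoulli function.

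Section \ref{sec2} contains the stream function formulation and the two families of explicit solutions that we use. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{sec3}, and Theorem \ref{thm2} in Section \ref{sec4}.

\section{Stream function formulation}\label{sec2}

\subsection{Streamlines and symmetries}
Define the stream function and the Bernoulli function by
\[
\psi(x,y)=\int_{s_0(x)}^yu(x,y')\,dy',\qquad B=\frac{u^2}2+p .
\]
Then $\nabla\psi=(-w,u)$, and $\psi$ is constant on each wall. The momentum equation is equivalent to
\begin{equation}\label{bern}
\nabla B=u_y\nabla\psi .
\end{equation}
In particular $B$ is constant on each wall. Where $u\neq0$ we also have
\begin{equation}\label{slope}
\partial_y(w/u)=p'/u^2 .
\end{equation}

\begin{lemma}\label{stream}
Suppose that $u(x_0,z)\ne0$ and that $p<B(x_0,z)$ on an interval $I\ni x_0$. Then the streamline through $(x_0,z)$ is a graph $y=Y(x,z)$ over $I$. On it $\psi$ and $B$ are constant and $u$ keeps its sign. Distinct such graphs do not meet, and $\partial_zY=\exp\int_{x_0}^xp'/u^2$, the integral being taken along the streamline.
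\end{lemma}

\begin{proof}
By \eqref{slope}, the equation $Y_x=w/u$ has a continuous right side which is $C^1$ in $y$ wherever $u\neq0$. The walls solve it there. Along a solution $\psi$ is constant, hence so is $B$ by \eqref{bern}. Thus $u^2=2(B-p)$ is bounded below on compact subsets of $I$, and the solution extends over $I$. The rest is standard ODE theory.
\end{proof}

The equations are invariant under $v\mapsto-v$ and under reflection in $y$. Moreover, if $(u,w,p)$ is a solution and $T,a$ are $C^1$ functions of $x$, then
\begin{equation}\label{sym}
\tilde u(x,y)=u(T,y-a),\qquad \tilde w(x,y)=T'w(T,y-a)+a'\tilde u,\qquad \tilde p=p(T)
\end{equation}
is a solution in the corresponding domain. For $T(x)=x$ this is Prandtl's transposition.

A \emph{block} of thickness $h\in C^1(0,\infty)$ is a solution in $\{t>0,\ 0\le y\le h(t)\}$, with horizontal variable $t$ and pressure $-t^2/2$. By \eqref{sym}, blocks of thicknesses $h_1,\dots,h_N$ can be placed on top of one another. Raising the $k$th block adds the term
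\begin{equation}\label{shift}
-u_y\,(h_1'+\dots+h_{k-1}')
\end{equation}
to $u_t$. \emph{If $u$ and $u_y$ agree across every interface, the stack is again a block.} Indeed, the derivatives of $u$ along an interface then agree, so $u_t$ is continuous. Also $w$ is continuous, because on each side it equals $u$ times the slope of the interface.

\subsection{Layers}
Let $F$ be a $C^1$ function on an interval starting at $0$. As long as $2F+t^2>0$ on $[0,\phi]$, the relation
\begin{equation}\label{hod}
y=\int_0^\phi\frac{d\phi'}{\sqrt{2F(\phi')+t^2}}
\end{equation}
defines a $C^1$ function $\phi(t,y)$. Then $u=\phi_y=\sqrt{2F(\phi)+t^2}$ is $C^1$ as well, and $u_y=F'(\phi)$. With $w=-\phi_t$ and $p=-t^2/2$ we get $B=F(\phi)$, so \eqref{bern} holds.

\begin{lemma}\label{layer}
Let $W\in C^1([0,\ell])$, $W\ge0$, $W\not\equiv0$, and $W_*=\min W$. For $t>0$ set
\[
Y(t,z)=\int_0^z\frac{W}{\sqrt{W^2-W_*^2+t^2}},\qquad u(t,Y(t,z))=\sqrt{W(z)^2-W_*^2+t^2}.
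\]
\begin{enumerate}[(a)]
\item This defines a block of thickness $S(t)=Y(t,\ell)$, with $S'<0$ and
\[
u_y=W'(z),\qquad |u_t|\le1+\|W'\|_\infty|S'(t)| .
\]
\item Suppose that $W_*=0$ and that all zeros of $W$ are simple. Then, as $t\to0$, $S'(t)\to-(\mu_0+\mu_1)$ and $u_t-\mu_0W'(z)\to0$ uniformly in $z$.
\end{enumerate}
\end{lemma}

We call this block the \emph{layer} generated by $W$, and $z$ the \emph{label} of the point $Y(t,z)$.

\begin{proof}
(a) The function $\Psi(z)=\int_0^zW$ is nondecreasing, and $W'=0$ on every interval where $\Psi$ is constant. Hence $W'=f\circ\Psi$ for a continuous $f$, and a primitive $F$ of $f$ satisfies $2F\circ\Psi=W^2-W_*^2$. The stated formulas are \eqref{hod} with $\phi=\Psi(z)$. Differentiating at fixed $z$ gives
\begin{equation}\label{ut}
u_t=t/u-W'(z)Y_t,\qquad 0<t/u\le1,\qquad S'\le Y_t\le0 .
\end{equation}

(b) The zeros lie at the endpoints, and $-Y_t=\int_0^ztW(W^2+t^2)^{-3/2}$. The integrand tends to zero uniformly away from the zeros. Near a zero use $\xi=W$ as the variable. The kernel $t\xi(\xi^2+t^2)^{-3/2}$ concentrates at $\xi=0$, and its integral over $[0,W(z)]$ is $1-t/u$. Therefore, uniformly in $z$,
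\[
-Y_t=\begin{cases}\mu_0(1-t/u)+o(1),& z\le\ell/2,\\ \mu_0+\mu_1t/u+o(1),& z\ge\ell/2.\end{cases}
\]
Taking $z=\ell$ gives the limit of $S'$. By \eqref{ut}, up to $o(1)$ the difference $u_t-\mu_0W'$ equals $(1-\mu_0W')t/u$ on the first half and $(1+\mu_1W')t/u$ on the second. In each half the bracket vanishes at the zero of $W$, if there is one, and $t/u\to0$ uniformly away from that zero. So both expressions tend to zero uniformly.
\end{proof}

\subsection{Eddies}
Let $m\in C^1(0,\infty)$ be positive. Assume that $\omega_0=\lim_{\tau\to0}1/m(\tau)$ exists in $[0,\infty)$, and that for some $K$
\begin{equation}\label{M}
\tau|m'(\tau)|\le Km(\tau),\qquad \sigma m(\sigma)\le K\tau m(\tau)\qquad(0<\sigma\le\tau\le1).
\end{equation}
Define $u(t,y)\in[-t,t]$ by
\begin{equation}\label{eddydef}
y=\int_{-t}^um\big(\sqrt{t^2-\xi^2}\big)\,d\xi .
\end{equation}
With $n(\tau)=\tau m(\tau)$, the variable $y$ ranges from $0$ to
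\begin{equation}\label{b}
b(t)=2\int_0^{\pi/2}n(t\sin\vartheta)\,d\vartheta .
\end{equation}

\begin{lemma}\label{eddy}
Formula \eqref{eddydef} defines a block of thickness $b$, with the following properties.
\begin{enumerate}[(a)]
\item $u=-t$ on the lower edge and $u=t$ on the upper edge. Moreover $u_y=1/m(\tau)$, where $\tau=\sqrt{t^2-u^2}$, and $u_y=\omega_0$ on both edges.
\item $|u_t|\le C(1+|b'(t)|)$ for $0<t\le1$.
\item If $\omega_0>0$ and $\tau m'(\tau)\to0$ as $\tau\to0$, then $b'(t)\to2/\omega_0$ and $u_t\to-1$ uniformly as $t\to0$.
\end{enumerate}
\end{lemma}

We call this block the \emph{eddy} generated by $m$.

\begin{proof}
{\it Step 1. The equations.} By \eqref{M}, $n$ and $\tau n'$ are bounded near $0$. Hence $b\in C^1$ and
\begin{equation}\label{bprime}
b'(t)=2\int_0^{\pi/2}n'(t\sin\vartheta)\sin\vartheta\,d\vartheta .
\end{equation}
We have $u(t,b-y)=-u(t,y)$. In the lower half,
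\begin{equation}\label{lower}
u=-\sqrt{t^2-\tau^2},\qquad y=\int_0^\tau\frac{\sigma m(\sigma)\,d\sigma}{\sqrt{t^2-\sigma^2}} .
\end{equation}
Put $\phi=\int_0^\tau n$ and $F(\phi)=-\tau^2/2$. Then $F'=-1/m$ is continuous up to $\phi=0$, and \eqref{lower} is \eqref{hod} for $-u$. So $u$ is $C^1$ where $u<0$, including on the edge, and by symmetry where $u>0$. For $|u|<t$ we can write
\begin{equation}\label{centre}
y=\frac{b(t)}2+\int_0^um\big(\sqrt{t^2-\xi^2}\big)\,d\xi ,
\end{equation}
so $u$ is $C^1$ near $u=0$ too. In both halves $\psi=\int_0^yu=-\phi$. Thus $\psi=0$ on both edges, $B=F(-\psi)$ and $u_y=-F'(-\psi)$. This gives \eqref{bern}, the slip condition and (a).

{\it Step 2. The derivative in $t$.} For $t\le1$, $u_y$ is bounded. By symmetry,
\begin{equation}\label{refl}
u_t(t,y)=-u_t(t,b-y)-b'(t)u_y(t,y),
\end{equation}
so it suffices to treat the lower half. If $\tau\le t/2$, differentiating \eqref{lower} at fixed $\tau$ gives
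\begin{equation}\label{e1}
u_t=-\frac t{|u|}+\int_0^\tau\frac{m(\sigma)}{m(\tau)}\,\frac{t\sigma\,d\sigma}{(t^2-\sigma^2)^{3/2}} .
\end{equation}
This is bounded, by the second inequality in \eqref{M}. If $\tau\ge t/2$, then \eqref{centre} gives
\begin{equation}\label{e2}
m(\tau)u_t=-\frac{b'}2-\int_0^u\frac{t\,m'(\sigma)}{\sigma}\,d\xi,\qquad \sigma=\sqrt{t^2-\xi^2}\in[\tau,2\tau].
\end{equation}
By the first inequality in \eqref{M}, $m(\sigma)\le2^Km(\tau)$, and the integral is $O(m(\tau))$. This proves (b).

In case (c), $n'\to1/\omega_0$, so $b'\to2/\omega_0$. In \eqref{e1} the ratio $m(\sigma)/m(\tau)$ tends to $1$ uniformly, and the remaining kernel has integral $t/|u|-1$. In \eqref{e2} the integral tends to $0$. Hence $u_t\to-1$ in the lower half, and by \eqref{refl} in the upper half.
\end{proof}

For $W\in C^1([0,\ell])$ and a measurable weight $0\le\chi\le1$ with positive integral, define
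\[
P_{W,\chi}(\tau)=\frac1\pi\int_0^\ell\frac{\tau\,\chi(z)\,dz}{W(z)^2+\tau^2},\qquad P_W=P_{W,1}.
\]

\begin{lemma}\label{poisson}
\begin{enumerate}[(a)]
\item The function $m=P_{W,\chi}$ satisfies \eqref{M} with $K=1$ for all $0<\sigma\le\tau$, and the integral \eqref{b} equals
\[
b(t)=\int_0^\ell\chi\Big(1-\frac{|W|}{\sqrt{W^2+t^2}}\Big)dz .
\]
\item If all zeros of $W$ are simple, then $\tau P_W'(\tau)\to0$ as $\tau\to0$, and
\[
P_W(0^+)=\frac{\mu_0+\mu_1}2+\sum_{0<z<\ell,\ W(z)=0}\frac1{|W'(z)|}.
\]
\item If $\chi$ is a positive constant near a degenerate zero of $W$, then $P_{W,\chi}(0^+)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities in (a) hold for each function $\tau/(\xi^2+\tau^2)$. The formula for $b$ follows from
\[
\frac2\pi\int_0^{\pi/2}\frac{t^2\sin^2\vartheta}{\xi^2+t^2\sin^2\vartheta}\,d\vartheta=1-\frac{|\xi|}{\sqrt{\xi^2+t^2}} .
\]
For (b), substitute $W=\tau\xi$ on each side of each zero, and use
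\[
\int_0^\infty\frac{d\xi}{1+\xi^2}=\frac\pi2,\qquad \int_0^\infty\frac{\xi^2-1}{(1+\xi^2)^2}\,d\xi=0 .
\]
For (c), note that for any $\ep>0$ one has $|W|\le\ep|z-z_0|$ near a degenerate zero $z_0$. Hence $\liminf_{\tau\to0} P_{W,\chi}\ge\chi(z_0)/(2\ep)$.
\end{proof}

\section{Liouville type theorem in a strip}\label{sec3}

In this section $\Omega=\Omega_0$. The proof of Theorem \ref{thm1} does not change if $x$ ranges over a half-line or the strip has another width. This will be used in Section \ref{sec4}.

\subsection{A conserved quantity}
Write $P_x$ for the function $P_W$ with $W=u(x,\cdot)$.

\begin{proposition}\label{cons}
Suppose that $p(x_1)-p(x_2)=t^2/2$ with $t>0$. Then
\[
P_{x_2}(\tau)=P_{x_1}\big(\sqrt{\tau^2+t^2}\big)\qquad\text{for all }\tau>0 .
\]
Consequently $P_{x_2}(0^+)=P_{x_1}(t)$, the profile $u(x_2,\cdot)$ has at least one zero, and all its zeros are simple.
\end{proposition}

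\begin{proof}
Let $\lambda$ be smaller than the minimum of $p$ between $x_1$ and $x_2$, and put $k(x)=i\sqrt{2(p(x)-\lambda)}$. Then $kk'=-p'$, and so
\[
k\,\partial_x\frac1{u-k}+\partial_y\frac w{u-k}=\frac{kk'-uu_x-wu_y}{(u-k)^2}=0 .
\]
Since $w=0$ on the walls, $\int_0^1(u-k)^{-1}dy$ does not depend on $x$. Taking imaginary parts gives the identity for large $\tau$. Both sides are real analytic on $(0,\infty)$, so it holds for all $\tau>0$. Since $0<P_{x_1}(t)<\infty$, the last assertion follows from Lemma \ref{poisson}(b),(c).
\end{proof}

\begin{lemma}\label{constp}
Suppose that $p$ is constant on an interval $I\ni x_0$, and let $U=u(x_0,\cdot)$. If $D$ is a null set or an interval, then $u(x,\cdot)=U$ for all $x\in I$.
\end{lemma}

\begin{proof}
Fix $x\in I$. Apply Lemma \ref{stream} starting from $x_0$ and also from $x$. The streamlines define an increasing bijection $Y$ from $\{U\ne0\}$ onto $\{u(x,\cdot)\neq0\}$, with $u(x,Y(z))=U(z)$ and $Y'=1$. So $Y$ translates each component of $\{U\neq0\}$. We must show that $Y(z)=z$.

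Simple zeros are isolated. Thus if $D$ is null, $U\neq0$ almost everywhere. Comparing measures below and above $Y(z)$ then gives $Y(z)\ge z$ and $1-Y(z)\ge1-z$.

If $D$ is an interval and $U(z)\neq0$, then one of $[0,z]$ and $[z,1]$, say the first, is disjoint from $D$. It contains finitely many zeros, all simple. Consider a component whose left endpoint is one of these zeros. At the left endpoint of its image, $u_y(x,\cdot)\ne0$. But $u(x,\cdot)$ vanishes identically between that point and the image of the preceding component, or the wall if there is no preceding component. So this gap has length zero. If $U(0)\neq0$, the first component does not move, because the wall is a streamline. By induction on the components, $Y(z)=z$.
\end{proof}

\subsection{Rigid profiles}

\begin{proof}[Proof of Theorem \ref{thm1}: sufficiency]
Let $U$ satisfy (R1), (R2) or (R3). We show that $p$ is constant near any $x_0$ with $u(x_0,\cdot)=U$. By Lemma \ref{constp}, the set of such $x_0$ is then open. It is also closed, so $u\equiv U$ and $w\equiv0$. Normalize $p(x_0)=0$.

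{\it Case (R1).} For $x$ near $x_0$ the profile $u(x,\cdot)$ has no zero. By Proposition \ref{cons}, $p(x)=\sup p$ for all these $x$.

{\it Case (R2).} At least one $\mu_i$ is positive. For such $i$ we have $B=0$ on the wall $y=i$, that is, $u(x,i)^2=-2p(x)$. Hence $p\le0$. Suppose that $x_j\to x_0$ and $p(x_j)=-t_j^2/2$ with $t_j>0$. The profiles $u(x_j,\cdot)$ converge to $U$ in $C^1$ and do not vanish on the walls. For large $j$ they have exactly one zero near each interior zero of $U$. Along a subsequence, they have a fixed number $k_i\in\{0,1\}$ of zeros near the wall $y=i$, and no other zeros. Let $j\to\infty$ in $P_{x_j}(0^+)=P_{x_0}(t_j)$ and use Lemma \ref{poisson}(b) on both sides. The contributions of the interior zeros of $U$ cancel, and we are left with
\[
k_0\mu_0+k_1\mu_1=\tfrac12(\mu_0+\mu_1).
\]
This says that $\pm\mu_0\pm\mu_1=0$ for some choice of signs, which contradicts $\mu_0\neq\mu_1$.

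{\it Case (R3).} The zeros of $U$ accumulate, so $D\neq\emptyset$, and $p\le0$ by Proposition \ref{cons}. By Lemma \ref{stream}, all streamlines through points $(x_0,z)$ with $U(z)\neq0$ are graphs over $\RR$. They keep their order, and $u$ keeps its sign on each of them. If $p(x)=-t^2/2<0$, then $|u|\ge t$ where they meet the section at $x$. So $u(x,\cdot)$ passes between $-t$ and $t$ arbitrarily many times. This contradicts its uniform continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $p'(x)\neq0$, then $p(x)<\sup p$. By Proposition \ref{cons}, $u(x,\cdot)$ then has zeros, all simple. None lies on a wall, since $uu_x=-p'$ there. In case (a) this is impossible, so $p$ is constant and Lemma \ref{constp} applies.

In case (b), $u(x_0,0)\neq0$. By \eqref{slope}, $w(x_0,\cdot)=0$ from the wall up to the first zero of $u(x_0,\cdot)$. Such a zero would be a stagnation point. So there is none, and (R1) applies.

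In case (c) we may assume, by (b), that $p'$ never vanishes. The lowest zero $y=\gamma(x)$ of $u(x,\cdot)$ is then a $C^1$ curve in $\Omega_0$. The function $\psi(x,\gamma(x))=\int_0^{\gamma(x)}u\,dy$ has no zero on $\RR$. But its derivative $-w(x,\gamma(x))$ has modulus at least $\inf|v|>0$, which is a contradiction.
\end{proof}

\subsection{Profiles that are not rigid}

\begin{proof}[Proof of Theorem \ref{thm1}: necessity]
Suppose that (R1)--(R3) all fail. Let $\rho\not\equiv0$ be a small nonnegative $C^1$ function of $x$, with compact support in the given interval. We construct a non-shear solution which equals $(U,0)$ where $\rho=0$, and for which $u\to U$ in $C^1$ as $\|\rho\|_{C^1}\to0$.

{\it Step 1. The case where $D$ is neither null nor an interval.} There is a point $z_1$ with $U(z_1)\neq0$ and with points of $D$ on both sides. After a reflection we may assume that $D\cap[0,z_1]$ has positive measure. Choose $z_2\in D$ with $z_2>z_1$, and put
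\[
q(z)=\big|D\cap[0,\min(z,z_1)]\big|\quad(z\le z_2),\qquad q(z)=0\quad(z>z_2).
\]
For $0\le\ep\le\frac12$, define $z(\ep,y)$ by $y=z-\ep q(z)$ when $y\le z_2-\ep q(z_2)$, and by $z=\max(y,z_2)$ otherwise. This function is Lipschitz. Set
\[
u=U(z),\qquad w=-q(z)U(z),\qquad p=0 .
\]
We claim that
\[
u_y=U'(z),\qquad u_\ep=q(z)U'(z)=-w_y .
\]
Where $z\notin D$ this is clear, since $q$ is locally constant. Where $z\in D$ all these derivatives exist and vanish, since $U(z')=o(|z'-z|)$. The right sides are continuous, because $U'(z_2)=0$. Also $w$ is continuous and vanishes on both walls. Thus we have a solution with horizontal variable $\ep$, and $w\neq0$ where $z=z_1$. Substituting $\ep=\rho(x)$ as in \eqref{sym} settles this case.

{\it Step 2. Cut points and weights.} In the remaining cases $D$ is null or an interval, $U$ has a zero, and $U$ changes sign finitely often. We choose zeros $y_1\le\dots\le y_N$ of $U$, with $N\ge1$, and alternating signs $e_0,\dots,e_N$, such that
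\[
e_jU\ge0\ \text{ on }[y_j,y_{j+1}],\qquad\text{where } y_0=0,\ y_{N+1}=1 .
\]
We also choose weights $\chi_j$ such that, with $m_j=P_{U,\chi_j}$,
\begin{equation}\label{match}
\sum_{j=1}^N\chi_j=1,\qquad \lim_{\tau\to0}\frac{e_j}{m_j(\tau)}=U'(y_j).
\end{equation}

If $D=\emptyset$, then $\mu_0=\mu_1$. Take as the $y_j$ all interior zeros, together with the point $0$ if $\mu_0>0$. Let $\chi_j$ be the constant $\big(|U'(y_j)|P_U(0^+)\big)^{-1}$. Then \eqref{match} follows from Lemma \ref{poisson}(b).

If $D\neq\emptyset$, first cut $[0,1]$ at distinct interior zeros into intervals on which $U$ has alternating weak signs. Then add one point of $D$ twice. For $y_j\notin D$, let $\chi_j$ be the indicator of a small closed interval around $y_j$ containing no other zero, these intervals being disjoint. Divide the remaining weight equally among the indices with $y_j\in D$. Then \eqref{match} follows from Lemma \ref{poisson}(b),(c).

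{\it Step 3. The stack.} Let $L_j$ be $e_j$ times the layer generated by $|U|$ on $[y_j,y_{j+1}]$. It is omitted if $U$ vanishes identically on that interval. Let $E_j$ be $e_j$ times the eddy generated by $m_j$. Stack the blocks in the order
\[
L_0,\ E_1,\ L_1,\ \dots,\ E_N,\ L_N .
\]
By \eqref{match} and Lemmas \ref{layer} and \ref{eddy}, $u$ and $u_y$ agree across all interfaces. Put $d(t,z)=1-|U(z)|/\sqrt{U(z)^2+t^2}$. By Lemma \ref{poisson}(a), $E_j$ has thickness $\int_0^1\chi_jd\,dz$. So the eddies have total thickness $b(t)=\int_0^1d\,dz$, while the layers have total thickness $1-b(t)$. The stack is therefore a block of thickness $1$.

The thickness of each eddy is nondecreasing in $t$, and that of each layer is decreasing. Hence \eqref{shift} and Lemmas \ref{layer}(a) and \ref{eddy}(b) give
\begin{equation}\label{utb}
|u_t|\le C(1+b'(t))\qquad(0<t\le1).
\end{equation}

{\it Step 4. The limit $t\to0$.} Let $\delta(t)=\int_{\{U\ne0\}}d\,dz$, which tends to $0$. To each point $y$ of the section at $t$ we assign a point $z$ with
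\[
|y-z|\le\delta(t),\qquad |u(t,y)-U(z)|\le t,\qquad u_y(t,y)-U'(z)=o(1)\ \text{ uniformly}.
\]
If $D$ is null, take the label of $y$ in a layer, and take $z=y_j$ in $E_j$. Then $y-z$ is the thickness of the eddies below $y$, minus $\int_0^zd$. Both terms lie in $[0,\delta(t)]$.

If $D$ is an interval of positive length, the eddies with $y_j\in D$ are adjacent, and the other weights vanish on $D$. Make the same choice of $z$ below and above these eddies, using the nearer endpoint of $D$ in place of labels in $D$. Heights are measured from the lower and the upper wall, respectively. The eddies with $y_j\in D$ then lie within $\delta(t)$ of $D$, and in them we let $z$ be the nearest point of $D$.

Since $U$ and $U'$ are uniformly continuous, $u(t,\cdot)\to U$ in $C^1([0,1])$.

{\it Step 5. Reparametrization.} Let $\Lambda(t)=t+b(t)-b(0^+)$ and $T=\Lambda^{-1}\circ\rho$. Define
\[
\tilde u(x,y)=u(T(x),y),\qquad \tilde p=-T^2/2,
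\]
with $u(0,\cdot)=U$. Where $\rho>0$ this is a solution, by \eqref{sym}. By \eqref{utb} we have there
\[
|\tilde u_x|\le C|\rho'|,\qquad|\tilde u-U|\le C\rho,\qquad T\le\rho,\qquad|T'|\le|\rho'| .
\]
Since $\rho'=0$ where $\rho=0$, these bounds and Step 4 show that $\tilde u$ and $\tilde p$ are $C^1$, with $\tilde u_x=\tilde p'=0$ where $\rho=0$. With $\tilde w=-\int_0^y\tilde u_x$ we obtain a solution in $\Omega_0$. Its pressure is not constant, so it is not a shear flow. The same bounds and Step 4 show that $\tilde u\to U$ in $C^1$ as $\|\rho\|_{C^1}\to0$.
\end{proof}

\section{Flows in a general nozzle}\label{sec4}

Assumption \ref{ass} is in force throughout this section. The layer generated by $U$ has thickness
\[
S(t)=\int_0^1\frac{U\,dz}{\sqrt{U^2-u_*^2+t^2}} ,
\]
which decreases from $S(0)=s^*$ to $0$, with $S(u_*)=1$.

If $s^*<\infty$, define the \emph{critical profile} $V$ on $[0,s^*]$ by
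\[
V(Y(z))=\sqrt{U(z)^2-u_*^2},\qquad Y(z)=\int_0^z\frac U{\sqrt{U^2-u_*^2}} .
\]
Then $V'(Y(z))=U'(z)$, so $V\in C^1([0,s^*])$. By Remark \ref{remsstar}, $V$ vanishes exactly at the walls where $U=u_*$, and these zeros are simple. Since $V\,dY=U\,dz$, the profiles $U$ and $V$ generate the same layer. From now on $\mu_0$, $\mu_1$ and $P=P_V$ refer to $V$. Thus $P(0^+)=(\mu_0+\mu_1)/2>0$, and the eddy generated by $P$ has thickness $s^*-S(t)$.

\subsection{Existence}\label{secex}

\begin{proposition}\label{family}
Let $s^*<\infty$ and $\ep>0$. Put
\[
\Sigma(r)=\begin{cases}S(r),&r\ge0,\\ 2s^*-S(-r)+\pi\ep r^2/2,&r<0.\end{cases}
\]
Then $\Sigma$ is a $C^1$ bijection from $\RR$ onto $(0,\infty)$ with $\Sigma'<0$. There is a solution in $\{r\in\RR,\ 0\le y\le\Sigma(r)\}$, with pressure $-r^2/2$, which is the layer generated by $U$ for $r>0$ and has profile $V$ at $r=0$. It satisfies $u=r$ on each wall where $V$ vanishes.
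\end{proposition}

\begin{proof}
The assertions on $\Sigma$ follow from Lemma \ref{layer}. For $r=-t<0$ and each $i$ with $\mu_i>0$, let
\[
m_i(\tau)=\frac{\mu_i}{\mu_0+\mu_1}\big(2P(\tau)+\ep\tau\big).
\]
By Lemma \ref{poisson}, $m_i$ satisfies \eqref{M}, $m_i(0^+)=\mu_i$ and $\tau m_i'\to0$. If $\mu_0>0$, place the eddy generated by $m_0$ below the layer. If $\mu_1>0$, place the negative of the eddy generated by $m_1$ above it. The values of $u$ and $u_y$ match at the interfaces. By \eqref{b}, the eddies have total thickness $2(s^*-S(t))+\pi\ep t^2/2$. So the stack has thickness $\Sigma(r)$.

It remains to prove that $u$ is $C^1$ across $r=0$. As $(r,y)\to(0,y_0)$, the thickness of the eddies tends to zero and the labels with respect to $V$ tend to $y_0$. Hence $(u,u_y)\to(V,V')(y_0)$. From the side $r>0$, Lemma \ref{layer}(b) gives $u_r\to\mu_0V'(y_0)$. On the side $r=-t<0$ we combine \eqref{shift} with Lemmas \ref{layer}(b) and \ref{eddy}(c). The lower and upper edges of the layer have slopes tending to $2\mu_0$ and $\mu_0-\mu_1$ with respect to $t$. Therefore
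\begin{align*}
u_t&\to-1=-\mu_0V'(0)&&\text{in the lower eddy},\\
u_t&\to\mu_0V'(y_0)-2\mu_0V'(y_0)=-\mu_0V'(y_0)&&\text{in the layer},\\
u_t&\to1+(\mu_0-\mu_1)/\mu_1=-\mu_0V'(s^*)&&\text{in the upper eddy}.
\end{align*}
So $u_r\to\mu_0V'(y_0)$ from this side as well, and $u\in C^1$. With $w=-\int_0^yu_r$, the equations and the slip condition hold at $r=0$ by continuity.
\end{proof}

If $s^*=\infty$, we use instead the layer generated by $U$, with $\Sigma=S$ on $(0,\infty)$. In both cases, apply \eqref{sym} with $a=s_0$ and
\begin{equation}\label{rx}
T(x)=r(x):=\Sigma^{-1}(s(x)).
\end{equation}
This gives a solution in $\Omega$. As $x\to-\infty$ we have $r(x)\to u_*$, and the profile at $r=u_*$ is $U$. So \eqref{up} holds. Remark \ref{remfar} follows from \eqref{sym}, \eqref{rx} and $r'=s'/\Sigma'(r)$.

If $s\le s^*$ everywhere, then $r\ge0$, and the solution has the positivity properties stated in Theorem \ref{thm2}(i). We denote it by $v^+$. If $s(x)>s^*$, then the wall velocity $r(x)$ depends injectively on $\ep$. So there are uncountably many solutions.

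\subsection{Flows without reversal}
Now let $v$ be an arbitrary solution of \eqref{eq}, \eqref{up}, and put $p_*=u_*^2/2$.

\begin{lemma}\label{flux}
The pressure has a finite limit at $-\infty$. Normalize this limit to be $0$. Then $p\le p_*$, and for all $x$ and all bounded Borel functions $g$,
\begin{equation}\label{fluxid}
\int_{s_0(x)}^{s_1(x)}u\,g(B)\,dy=\int_0^1U\,g(U^2/2)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
For $g\in C^1$, \eqref{bern} gives $\partial_x(ug(B))+\partial_y(wg(B))=0$. By the slip condition, the left side of \eqref{fluxid} does not depend on $x$. So it equals $\int g\,d\nu$ for a fixed finite signed measure $\nu$ with compact support. Write the right side as $\int g\,d\nu_-$.

If $g$ is continuous with compact support, the function $\xi\mapsto\xi g(\xi^2/2)$ is bounded. By \eqref{up} and dominated convergence,
\[
\int g(\lambda-p(x))\,d\nu(\lambda)=\int_{s_0(x)}^{s_1(x)}u\,g(u^2/2)\,dy\longrightarrow\int g\,d\nu_-\qquad(x\to-\infty).
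\]
Since $\nu_-\neq0$, $p$ stays bounded as $x\to-\infty$. For every limit point $p_-$ of $p$, the measure $\nu$ is the translate of $\nu_-$ by $p_-$. This determines $p_-$, and after normalization $\nu=\nu_-$. Finally, $B\ge p(x)$ on the section at $x$, while $p_*$ is the least point of the support of $\nu_-$. Hence $p\le p_*$.
\end{proof}

We keep this normalization and write $p(x)=p_*-t(x)^2/2$ with $t(x)\ge0$.

\begin{lemma}\label{section}
Suppose that $u\ge0$ on the section at $x$. Then $s(x)=S(t(x))\le s^*$, and $u>0$ on the open section. If $s(x)<s^*$, then $u>0$ on the closed section.
\end{lemma}

\begin{proof}
Both sides of \eqref{fluxid} are now integrals against positive measures. So we may take $g(\lambda)=(2\lambda-2p(x))^{-1/2}$, with the convention $0\cdot\infty=0$. This gives
\[
|\{y:u(x,y)>0\}|=S(t(x)).
\]
If $u(x,\cdot)$ has no zero, we are done. Otherwise it takes all small positive values, so $p(x)$ lies in the support of $\nu_-$. Hence $t(x)=0$ and $s^*\le s(x)<\infty$. By Remark \ref{remsstar} and \eqref{fluxid},
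\[
\int_{\{u\le\ep\}}u\,dy=\int_{\{U^2\le u_*^2+\ep^2\}}U\,dz\le C\ep^2 .
\]
Suppose that $u(x,\cdot)$ has an interior zero. Then some component of $\{u>0\}$ has an interior endpoint $y_0$, and $u_y(x,y_0)=0$. Let $J_\ep$ be the part of this component between $y_0$ and the nearest point where $u=\ep$. Then
\[
\frac{\ep^2}2=\Big|\int_{J_\ep}uu_y\,dy\Big|\le C\ep^2\sup_{J_\ep}|u_y| .
\]
This fails for small $\ep$, since $J_\ep$ shrinks to $y_0$. So there is no interior zero, and $s(x)=S(0)=s^*$.
\end{proof}

\begin{proposition}\label{forward}
Suppose that $u\ge0$ for $x\le X$. Then $v$ coincides there with the solution constructed in Section \ref{secex}.
\end{proposition}

\begin{proof}
By Lemma \ref{section}, $t(x)=S^{-1}(s(x))$ and $\psi_y>0$ in $\Omega\cap\{x\le X\}$. The level sets of $\psi$ are therefore graphs over $(-\infty,X]$. By \eqref{bern}, $B=F(\psi)$ for a continuous function $F$ on $[0,\int_0^1U]$. In particular, $u$ is bounded as $x\to-\infty$. So \eqref{up} gives $\psi(x,y)\to\int_0^yU$, and then $F(\int_0^yU)=U(y)^2/2$. Thus $F$ and $p$ are determined by the data. So is $\psi$, because
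\[
y-s_0(x)=\int_0^{\psi(x,y)}\frac{d\phi}{\sqrt{2F(\phi)-2p(x)}} .\qedhere
\]
\end{proof}

\subsection{Uniqueness among all solutions}

\begin{lemma}\label{farup}
If $u_*>0$, then $u>0$ on all closed sections far enough upstream.
\end{lemma}

\begin{proof}
Choose $X$ such that $|p|<p_*/4$ on $(-\infty,X]$, and let $x_1\le X$. By \eqref{fluxid}, the section at $x_1$ contains a point where $u>0$ and $B>3p_*/4$. Suppose that it also contains a zero of $u$. There $B<p_*/4$. So between these two points there is an interval $J$ on which $u>0$ and $p_*/4<B<p_*/2$.

By Lemma \ref{stream}, the streamlines through $J$ extend over $(-\infty,x_1]$. They meet each section in an interval which carries the flux $\int_Ju\,dy>0$, and on which $0<u<\frac{\sqrt3}2u_*$. The length of this interval is therefore bounded below. But by \eqref{up}, the measure of $\{y:u(x,y)<\frac{\sqrt3}2u_*\}$ tends to $0$ as $x\to-\infty$. This is a contradiction.
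\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Existence was proved in Section \ref{secex}. Parts (i) and (ii) follow from that construction, Lemma \ref{section} and Proposition \ref{forward}. For (iii), let $u_*>0$. By (ii) we may assume that $s\le s^*$.

{\it Step 1. Below the critical width.} Given a solution $v$, let $x_0$ be the supremum of all $X$ such that $u\ge0$ for $x\le X$. By Lemma \ref{farup}, $x_0>-\infty$. By Proposition \ref{forward}, $v=v^+$ for $x\le x_0$. If $x_0<\infty$, then $s(x_0)=s^*$, since otherwise $u>0$ on the closed section at $x_0$ and on all nearby sections. This proves uniqueness under (U1).

From now on suppose that $s$ attains the value $s^*$. Since $s^*>1$, there is a first point $a$ where it does. By \eqref{sym} we may compare solutions after flattening the lower wall, so we take $s_0=0$. Every solution then has profile $V$ at $x=a$.

{\it Step 2. The case $U(0)\ne U(1)$.} After a reflection, $\mu_0>0=\mu_1$. Suppose that $x_0<\infty$. Then $u(x_0,\cdot)=V$, and there are points $x_j\downarrow x_0$ such that $u(x_j,\cdot)$ takes negative values. For large $j$, $u(x_j,\cdot)$ is increasing near the lower wall and positive elsewhere. Since $B=p_*$ on this wall, $u(x_j,0)=-t_j$, where $t_j=t(x_j)>0$ tends to $0$.

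Since $u_y\to1/\mu_0$ at $(x_0,0)$, the set $\{u(x_j,\cdot)\le t_j\}$ has length $(2\mu_0+o(1))t_j$. Its complement in the section is exactly $\{B>p_*\}$. Apply \eqref{fluxid} with $g(\lambda)=(2\lambda-2p(x_j))^{-1/2}$ for $\lambda>p_*$ and $g=0$ otherwise. This shows that the complement has length
\[
S(t_j)=s^*-(\mu_0+o(1))t_j .
\]
Adding the two lengths gives $s(x_j)>s^*$ for large $j$, a contradiction. So the solution is unique under (U2).

{\it Step 3. The case $U(0)=U(1)$, with $s=s^*$ on $[a,\infty)$.} Here $\mu_i=1/|U'(i)|$ for both $i$, and the part $x\ge a$ of the nozzle is a half-strip. Apply Theorem \ref{thm1} there to the profile $V$. If $\mu_0\neq\mu_1$, then $v=v^+$, which proves uniqueness under (U3). If $\mu_0=\mu_1$, then $v^+$ can be modified on a bounded part of the half-strip, and uniqueness fails.

{\it Step 4. The case $U(0)=U(1)$, with $s\not\equiv s^*$ on $[a,\infty)$.} We construct a second solution. After a reflection, $0<\mu_0\le\mu_1$. Put $\theta=2\mu_0/(\mu_0+\mu_1)\in(0,1]$. Let $(\alpha,\beta)\subset(a,\infty)$ be a component of $\{s<s^*\}$, and let $A$ be the compact set of points of its closure within distance $1$ of a finite endpoint. Since $s'=0$ wherever $s=s^*$, the nondecreasing function
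\[
\varpi(\delta)=\max\{|s'(x)|:x\in A,\ s^*-s(x)\le\delta\}
\]
tends to $0$ as $\delta\to0$. Fix $C_0$ such that $s^*-S(t)\le C_0t$ for all $t>0$. Choose a continuous strictly increasing function $f$ on $[0,\infty)$ with
\[
f(0)=1-\theta,\qquad f(\infty)=1,\qquad f(\tau)\ge\sqrt{\varpi(2C_0\tau)}\ \text{ for small }\tau .
\]
Let $\zeta(\tau)=\tau^{-1}\int_\tau^{2\tau}f$. This function is $C^1$ and increasing, $f\le\zeta<1$, and $\tau\zeta'\to0$ as $\tau\to0$. Hence $m=(1-\zeta)P$ satisfies \eqref{M}, $m(0^+)=\mu_0$ and $\tau m'\to0$.

Place the eddy generated by $m$ below the layer, and put no eddy above it. The resulting block has thickness $s^*-G(t)$, where
\[
G(t)=2\int_0^{\pi/2}\zeta(t\sin\vartheta)\,n_0(t\sin\vartheta)\,d\vartheta,\qquad n_0(\tau)=\tau P(\tau).
\]
We have $n_0'>0$, $n_0'(0^+)=P(0^+)>0$ and $n_0(\infty)=s^*/\pi$. Therefore $G$ is a $C^1$ bijection from $(0,\infty)$ onto $(0,s^*)$, with $G'>0$ and $G(t)\le s^*-S(t)\le C_0t$. Restricting the integral for $G'$ to $\vartheta\ge\pi/6$ gives $G'(t)\ge cf(t/2)$ for small $t$, with $c>0$.

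On $(\alpha,\beta)$, apply \eqref{sym} to this block with $T=G^{-1}(s^*-s)$. As $x$ tends to a finite endpoint, $T\to0$ and
\[
|T'|\le\frac{\varpi(C_0T)}{cf(T/2)}\le\frac1c\sqrt{\varpi(C_0T)}\longrightarrow0 .
\]
By Lemmas \ref{layer}(b) and \ref{eddy}(c), $u_t$ is bounded for small $t$. So at the finite endpoints $(u,u_y,u_x)\to(V,V',0)$ and $(p,p')\to(p_*,0)$, with the pressure taken to be $p_*-T^2/2$. These are also the values for $v^+$, because $r=r'=0$ there in \eqref{rx}. Replacing $v^+$ on $(\alpha,\beta)$ by the new flow therefore gives a solution of \eqref{eq}, \eqref{up}. It differs from $v^+$, since $u<0$ on the lower wall over $(\alpha,\beta)$.

Steps 1--4 cover all cases with $s\le s^*$, and the proof is complete.
\end{proof}

\end{document}
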